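# A short proof of the Vasil'ev–Staroletov theorem on groups isospectral to exceptional groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vasil'ev and Staroletov proved that a finite group with the same element orders as a simple exceptional group $L\ne{}^3D_4(2)$ lies between $L$ and $\operatorname{Aut}L$. Their paper supplies the last open step, which is to identify the nonabelian composition factor when $L=E_7(q)$. We give a much shorter proof of this step, valid for all $q$. Its main ingredient is an elementary congruence that excludes the alternating and classical candidates together.

## 1. Introduction

All groups are finite, and $\omega(G)$ denotes the set of element orders of $G$. As in [VS], the Tits group is counted as sporadic.

**Theorem 1** (Vasil'ev–Staroletov [VS]). *Let $L\neq{}^3D_4(2)$ be a simple exceptional group of Lie type. If $\omega(G)=\omega(L)$, then $L\le G\le\operatorname{Aut}L$ up to isomorphism. In particular, there are only finitely many such groups $G$.*

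The whole of the proof in [VS] is devoted to the following statement for $q>3$. The cases $q=2,3$ are taken there from [AK2].

**Theorem 2.** *Let $q$ be any prime power, let $L$ be the simple group $E_7(q)$, and let $\omega(G)=\omega(L)$. If $K$ is the soluble radical of $G$, then $L\le G/K\le\operatorname{Aut}L$.*

*Deduction of Theorem 1, as in* [VS]. The conclusion of Theorem 2 was known earlier for the other families:

- the Suzuki and Ree groups [Sh, BS, DS];
- $G_2(q)$ [AK2, VS0];
- ${}^3D_4(q)$ and $F_4(q)$ [AK2, AK3, Al];
- $E_6(q)$ and ${}^2E_6(q)$ [Ko], and $E_8(q)$ [AK1].

So in every case $G$ has a subgroup $H\ge K$ with $H/K\cong L$, and $\omega(L)\subseteq\omega(H)\subseteq\omega(G)=\omega(L)$. By [Gr, Corollary 1.1], if $L\ne{}^3D_4(2)$ is exceptional and $H/K\cong L$ with $K\neq1$, then $\omega(H)\ne\omega(L)$. Hence $K=1$. ∎

I know of no proof of Theorem 2 other than the original one. Both the survey [GMSVY] and the 2026 paper [GSV], which completes the recognition problem for all simple groups, refer to [VS] for it.

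**What is new.** The contribution of this paper is a simpler proof of Theorem 2. The earlier results used in the deduction above are not reproved, and no result proved in [VS] is used. Let $S$ be the nonabelian composition factor of $G$.

1. The alternating, linear, unitary, symplectic and orthogonal candidates for $S$ are excluded by one congruence (Lemma 2). In [VS] they need four different arguments. These involve $\operatorname{Out}S$, the action of $S$ on sections of $K$, and representation-theoretic theorems of Di Martino–Zalesskii and Guralnick–Tiep. We need none of this.
2. For $S=E_7(u)$, we show that one of the numbers $\Phi_7(\pm q),\Phi_9(\pm q)$ is an element order of $S$, with no factor $3$ or $7$ lost. Two inequalities then give $u=q$, with no exceptional pairs $(u,q)$ to check.
3. For $S=E_8(u)$, a better initial estimate reduces the argument to one comparison of exponents. The computations of multiplicative orders for $q\le17$ disappear.

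Three ideas are retained from [VS]: the reduction by Vasil'ev's structure theorem, the use of the numbers $k_i$ and $m_i$ below, and the comparison of $u^{80}$ with $q^{48}$. The exponent estimates in Lemma 1 are essentially those of [GVZ, Lemma 3.6]; we include a proof.

## 2. Notation and standard facts

Two distinct prime divisors $r,s$ of $|X|$ are *adjacent* in the group $X$ if $rs\in\omega(X)$. A *coclique* is a set of pairwise nonadjacent prime divisors of $|X|$. We call an element order $k>1$ of $X$ *remote* if it is odd and none of its prime divisors is adjacent to $2$.

Let $q$ be a power of the prime $p$, and let $\Phi_j$ be the $j$th cyclotomic polynomial. For $x=\pm q$ and $i\in\{7,9\}$ put
$$k_7(x)=\frac{\Phi_7(x)}{(7,x-1)},\qquad k_9(x)=\frac{\Phi_9(x)}{(3,x-1)},\qquad m_i(x)=\frac{|x-1|\,\Phi_i(x)}{(2,x-1)}.$$
The prime divisors of $k_7(q),k_9(q),k_7(-q),k_9(-q)$ are the primes modulo which $q$ has order $7,9,14,18$, respectively. Since $\Phi_7(x)=x^6+x^5+\dots+1$ and $\Phi_9(x)=x^6+x^3+1$, we have
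$$\Phi_i(x)>q^5(q-1).\tag{1}$$

We use the classification of finite simple groups, the standard description of the maximal tori of classical groups (see [BG]), and the following facts. All of them predate [VS].

**(A) The structure theorem** [V; VG, Theorem 2]. Let $L$ be a nonabelian simple group having a coclique of size $3$ and a remote element order, and let $\omega(G)=\omega(L)$. Then $S\le G/K\le\operatorname{Aut}S$ for a nonabelian simple group $S$, where $K$ is the soluble radical of $G$. In every coclique of $G$ of size at least $3$, at most one prime divides $|G|/|S|$. Every remote element order of $G$ is coprime to $|G|/|S|$.

**(B) Large cocliques** [VV2]. A nonabelian simple group with a coclique of size $7$ is sporadic, alternating, $PSL_n(u)$ or $PSU_n(u)$ with $n\ge13$, symplectic or orthogonal of type $B_n,C_n,D_n,{}^2D_n$ with $n\ge8$, $E_7(u)$, or $E_8(u)$.

**(C) Adjacency in $E_7(q)$** [VV1; VV2, Fig. 4; DF].

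- **(C1)** For each $j\in\{5,7,8,9,10,12,14,18\}$, choose any prime modulo which $q$ has order $j$; one exists by Zsigmondy's theorem. These eight primes form a coclique.
- **(C2)** If $r$ and $s$ are nonadjacent and $s$ divides $q(q^2-1)$, then $r$ divides one of the four numbers $k_i(\pm q)$.
- **(C3)** For $x=\pm q$, the number $m_i(x)$ is an element order, and every element order not coprime to $k_i(x)$ divides it. (The prime divisors of $k_i(x)$ are nonadjacent to $p$, and the maximal tori involving them are cyclic of order $m_i(x)$.)

**(D) Element orders in $E_7(q)$ and $E_8(q)$.** Put $J_7=\{1,2,\dots,10,12,14,18\}$ and $J_8=J_7\cup\{15,20,24,30\}$.

- **(D1)** For $n=7,8$, every element order of $E_n(q)$ coprime to $q$ divides $f(q)$ for some product $f$ of distinct polynomials $\Phi_j$, $j\in J_n$, with $\deg f\le n$ [DF]. (For the maximal torus attached to an element $w$ of the Weyl group, take the minimal polynomial of $w$.)
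- **(D2)** The numbers $\Phi_j(q)$ for $j\in J_8$, and $q^3\pm1$, $q^5\pm1$, $q^7\pm1$, $q^8-1$, are element orders of $E_8(q)$. Every remote element order of $E_8(q)$ divides $\Phi_j(q)$ for some $j\in\{15,20,24,30\}$ [DF; VV2, Fig. 5].
- **(D3)** The exponent of a Sylow $p$-subgroup is the least power of $p$ greater than $17$ for $E_7(q)$, and the least power greater than $29$ for $E_8(q)$ [T, 0.5].

**Lemma 1.** *Let $p^*$ be the least power of $p$ greater than $17$. Then $\exp E_7(q)<2p^*q^{48}$ and $\exp E_8(q)>2q^{80}$.*

*Proof.* Put $N_n=\prod_{j\in J_n}\Phi_j(q)$ and $t=q^{-2}\le1/4$. Then
$$\frac{N_7}{q^{48}}=\frac{(1+t^2)(1+t^3)(1-t^5)(1-t^7)(1-t^9)}{(1-t)^2}<\frac{17}{16}\cdot\frac{65}{64}\cdot\frac{16}{9}<2,$$
$$\frac{N_8}{q^{80}}=(1+t^3)(1+t^5)(1+t^6)\cdot\frac{1-t^7}{1-t^2}\cdot\frac{(1-t^9)(1-t^{15})}{1-t^3}>1.$$
The first claim now follows from (D1) and (D3).

Let $r$ be a prime divisor of $N_8$, and let $e$ be the order of $q$ modulo $r$. Recall that $r$ divides $\Phi_j(q)$ only if $j=er^a$, and only to the first power if $r$ is odd and $a\ge1$. So if $er\notin J_8$, the $r$-part of $N_8$ divides $\Phi_e(q)$. Otherwise $r\le7$, and the $r$-part of $N_8$ divides
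$$q^8-1\ \ (r=2),\qquad 3(q^3\pm1)\ \ (r=3),\qquad q^5\pm1\text{ or }5\Phi_4(q)\ \ (r=5),\qquad q^7\pm1\ \ (r=7).$$
By (D2) and (D3), $\exp E_8(q)\ge 30\cdot N_8/15>2q^{80}$. ∎

## 3. The congruence

The next lemma says that the numbers attached to $\Phi_7$ and $\Phi_9$ satisfy no linear congruence with small coefficients.

**Lemma 2.** *Let $q$ be odd, let $x=\pm q$, and suppose that $k_9(x)\mid B\mid m_9(x)$. Then there are no integers $\delta\in\{1,2,4\}$, $1\le\lambda\le q+1$ and $|\mu|\le q+1$ such that*
$$\delta\lambda B\equiv\mu\pmod{k_7(x)}.$$

*Proof.* Suppose that there are, and put $c=(x^9-1)/B$. Since $x^9-1=(x-1)\Phi_3(x)\Phi_9(x)$, the integer $c$ is a multiple of $\Phi_3(x)=x^2+x+1$ and a divisor of $3(x^3-1)$.

Modulo $k_7(x)$ we have $x^7\equiv1$, so $cB\equiv x^2-1$. Multiplying the assumed congruence by $c$, we find that $k_7(x)$ divides
$$N=\delta\lambda(x^2-1)-\mu c.$$
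As $q\ge3$,
$$|N|\le(q+1)\bigl(4(q^2-1)+3(q^3+1)\bigr)<q^4\Bigl(1+\frac1q\Bigr)\Bigl(3+\frac4q\Bigr)<6q^4.$$
On the other hand, (1) gives $k_7(x)>6q^4$, because $q\ge13$ when $7\mid x-1$. Hence $N=0$, and so $\Phi_3(x)$ divides $4\lambda(x^2-1)$.

Now $\bigl(\Phi_3(x),4(x^2-1)\bigr)=(3,x-1)$, so $\Phi_3(x)/(3,x-1)$ divides $\lambda$. This number is $7$ or $13$ if $q=3$, and at least $(q^2-q+1)/3$ if $q\ge5$. In both cases it exceeds $q+1$, a contradiction. ∎

In alternating and classical groups, such congruences always hold.

**Lemma 3.** *Let $S$ be an alternating or classical simple group with a coclique of size $7$. Let $u$ be the field parameter if $S$ is classical, and put $u=1$ if $S$ is alternating. There is a set $\mathcal M\subseteq\omega(S)$ with $|\mathcal M|\le3$ such that:*

*(a) every remote element order of $S$ divides a member of $\mathcal M$;*

*(b) every member of $\mathcal M$ is at least $(u^7-1)/2$;*

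*(c) for distinct $A,B\in\mathcal M$, there are integers $\delta\in\{1,2,4\}$, $1\le\lambda\le u+1$ and $|\mu|\le u+1$ with $\delta\lambda B\equiv\mu\pmod A$.*

*Proof.* Throughout, $k$ denotes a remote element order of $S$.

*Alternating groups.* The degree $n$ is at least $17$, since $|S|$ has at least seven prime divisors. Every odd prime $r\le n-4$ is adjacent to $2$. As $n-3>n/2$, it follows that $k$ is a prime in $[n-3,n]$. Let $\mathcal M$ be the set of primes in this interval. There are at most two, and if there are two, they differ by $2$.

*Linear and unitary groups.* Here $S=PSL^\tau_n(u)$ with $n\ge13$, where $\tau=+$ in the linear case and $\tau=-$ in the unitary case. Put $y=\tau u$ and $e=(n,y-1)$. The subgroup $SL_{n-2}^\tau(u)\times SL_2^\tau(u)$ of $SL_n^\tau(u)$ shows that every odd prime dividing the order of the first factor is adjacent to $2$ in $S$. So $k$ is coprime to $u$ and to $y^j-1$ for all $1\le j\le n-2$.

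An element of order $k$ therefore lies in a maximal torus of $S$. This torus has order $\prod_j|y^{n_j}-1|/(e|y-1|)$ for a partition $(n_j)$ of $n$, and the partition must be $(n)$ or $(n-1,1)$. These two tori are cyclic. Hence $\mathcal M=\{|P|,|Q|\}$ lies in $\omega(S)$ and satisfies (a), where
$$P=\frac{y^n-1}{e(y-1)},\qquad Q=\frac{y^{n-1}-1}{y-1}.$$
Both members are at least $(u^{12}-1)/(u+1)^2>u^8$, which gives (b). The identity $eP-yQ=1$ gives (c), with $\delta=1$, $\lambda\in\{e,u\}$ and $\mu=\pm1$.

*Symplectic and orthogonal groups.* Here $n\ge8$. Let $X$ be $Sp_{2n}(u)$, or $SO_{2n+1}(u)$ or $SO^\pm_{2n}(u)$ with $u$ odd, or $\Omega_{2n}^\pm(u)$ with $u$ even, as appropriate. Then $S=X'/Z$, where $|X:X'|\le2$ and $Z\le\{\pm1\}$.

Decompose the natural module as the orthogonal sum of a nondegenerate $4$-space and its complement, using both types of $4$-space in the orthogonal case. The group $X'$ has an involution acting trivially on the complement. As before, it follows that $k$ is coprime to $u$ and to $u^j\pm1$ for all $1\le j\le n-2$.

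A maximal torus of $X$ is a direct product of cyclic groups of orders $u^{n_j}\pm1$, where $\sum n_j=n$. The $j$th factor acts on a nondegenerate $2n_j$-space and fixes its orthogonal complement pointwise. Thus $k$ divides the order $u^a-\alpha$ of a single such factor, with $a\in\{n-1,n\}$ and $\alpha=\pm1$. The pair with $a$ even and $\alpha=1$ cannot arise, since then $u^a-1=(u^{a/2}-1)(u^{a/2}+1)$ is coprime to $k$. This leaves at most three pairs $(a,\alpha)$.

For each pair that arises, fix a corresponding cyclic factor $C$, and put into $\mathcal M$ the order of the image of $C\cap X'$ in $S$. This order is $(u^a-\alpha)/\delta$ with $\delta\mid4$. Since $k$ is odd, (a) holds. If $a=n-1$, then $C\cap Z=1$ and so $\delta\le2$. Since $n\ge8$, (b) holds.

Finally, let $A\mid u^a-\alpha$ and $\delta B=u^b-\beta$, where $|a-b|\le1$. Modulo $A$ we have
$$\delta B\equiv\alpha u^{b-a}-\beta\quad\text{if }b\ge a,\qquad\qquad \delta uB\equiv\alpha-\beta u\quad\text{if }b=a-1.$$
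This proves (c). ∎

## 4. Proof of Theorem 2

Put $x=-q$ if $q\equiv1\pmod4$, and $x=q$ otherwise. Write $k_7=k_7(x)$ and $k_9=k_9(x)$. Every odd divisor of $x-1$ is at most $q-1$, so (1) gives
$$k_7,\;k_9>q^5.\tag{2}$$

The numbers $m_7(x)$ and $m_9(x)$ are odd, and if $q$ is even, so are $m_7(-x)$ and $m_9(-x)$. By (C3), the corresponding numbers $k_i(\pm x)$ are remote in $L$. Together with (C1), this shows that (A) applies.

So $S\le G/K\le\operatorname{Aut}S$, where $\omega(S)\subseteq\omega(L)$ and $S$ has a coclique of size $7$. An element order of $G$ that is coprime to $|G|/|S|$ is an element order of $S$. Hence (A) and (C1) give:

**(i)** The numbers $k_7$ and $k_9$ are remote element orders of $S$. If $q$ is even, so are all four numbers $k_i(\pm q)$.

**(ii)** Each element order of $S$ shares a prime divisor with at most one of the four numbers $k_i(\pm q)$.

Element orders in sporadic groups are at most $119$ [At]. But $k_7=127$ if $q=2$, and $k_7>3^5$ otherwise. So $S$ is not sporadic, and (B) leaves three cases.

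### Case 1: $S$ is alternating or classical

Take $u$ and $\mathcal M$ from Lemma 3. Since $|\mathcal M|\le3$, (i) and (ii) show that $q$ is odd, and that $k_7\mid A$ and $k_9\mid B$ for distinct $A,B\in\mathcal M$. By (C3), $B$ divides $m_9(x)$. Therefore
$$u^7-1\le2B\le(q+1)(q^6+q^3+1)<(q+1)^7-1,$$
so $u\le q$. Now Lemma 3(c) contradicts Lemma 2.

### Case 2: $S=E_8(u)$

By (i), (ii) and (D2), the numbers $k_7$ and $k_9$ divide two different numbers among $\Phi_{15}(u),\Phi_{20}(u),\Phi_{24}(u),\Phi_{30}(u)$. The first three of these are less than $u^8$. Hence $k=\min(k_7,k_9)<u^8$, and Lemma 1 gives
$$2k^{10}<2u^{80}<\exp S\le\exp L<2p^*q^{48}.$$
If $q\ge5$, then $p^*\le q^2$, and this contradicts (2). For $q=2,3,4$ we have $k=73,\,757,\,1387$, respectively, so $k>\frac43q^5$. Then $k^{10}>8q^{50}\ge32q^{48}\ge p^*q^{48}$, again a contradiction.

### Case 3: $S=E_7(u)$

We show that $u=q$. The facts (C) now apply to $S$ as well as to $L$.

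*Proof that $u\le q$.* By (C2) with $s=2$, every prime divisor of a remote element order of $S$ divides one of the four element orders $m_j(\pm u)$.

If $q$ is even, then by (i) and (ii) each of these four has such a prime divisor. All four are then odd, which forces $u$ to be even. Thus $(2,u-1)\le(2,q-1)$ for every $q$.

Some $m_j(y)$, with $y=\pm u$, shares a prime divisor with $k_7$. By (C3) for $L$, it divides $m_7(x)$. Using (1), we obtain
$$u^5(u-1)^2<|y-1|\,\Phi_j(y)\le|x^7-1|<(q+1)^5q^2.$$
Hence $u\le q$.

*Proof that $q\le u$.* Neither $3$ nor $7$ divides both $q-1$ and $q+1$. So for each $i\in\{7,9\}$ there is $x_i\in\{q,-q\}$ with $k_i(x_i)=\Phi_i(x_i)$. By (C1) and (A), at least one of the two numbers $\Phi_7(x_7)$, $\Phi_9(x_9)$ is coprime to $|G|/|S|$. Call it $h$. Then $h\in\omega(S)$.

We claim that $h$ is coprime to $u(u^2-1)$. Suppose that a prime $s$ divides both numbers. By (C1), $s$ lies in a coclique of $G$ of size $8$. By (A), at least six of the other seven members divide $|S|$. By (C2) for $S$, each of these six divides one of the four element orders $k_j(\pm u)$. So two of them divide the same one and are adjacent, a contradiction.

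By (D1), $h$ therefore divides a product of numbers $\Phi_j(u)$ with $j\in J_7\setminus\{1,2\}$, of total degree at most $7$. Each of these polynomials has even degree, so the total degree is at most $6$. Each has all its coefficients in $\{0,\pm1\}$, so $\Phi_j(u)\le(u^2+u+1)^{(\deg\Phi_j)/2}$. With (1), this gives
$$q^5(q-1)<h\le(u^2+u+1)^3<(u+1)^5u.$$
Hence $q\le u$.

Thus $S\cong E_7(q)$. This proves Theorem 2, and with it Theorem 1. ∎
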